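\documentclass[11pt,a4paper]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\jac}{jac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fitt}{Fitt}
\newcommand{\R}{\mathbb R}
\newcommand{\m}{\mathfrak m}

\title{Blow-Nash types with a given zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14B05; Secondary 14E18, 14P20, 14P25, 32S15.}
\keywords{Blow-Nash equivalence - Motivic zeta function - \L ojasiewicz exponent}

\begin{document}

\begin{abstract}
We prove that only finitely many blow-Nash types of real isolated singularities in three variables share a given zeta function. We deduce that, in any number of variables, the blow-Nash class of an isolated singularity of corank at most three is defined by a semi-algebraic condition on one finite jet. In higher corank we prove finiteness under a bound on a hyperplane section. The proofs combine a functional equation for the zeta function with limits of germs over a real closed field.
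\end{abstract}

\maketitle

Complex isolated singularities are listed by increasing Milnor number. This works because the Milnor number is a topological invariant that bounds the order of determinacy, so that each of its values leaves finitely many topological types. For real singularities, the role of topological equivalence is played by the blow-analytic equivalence of T.-C. Kuo \cite{Kuo} and by its semi-algebraic version, the blow-Nash equivalence of G. Fichou \cite{F05,Ca17}. Here the Milnor number is not an invariant. The germs $(x^2+y^2)^2+y^k+z^2$, with $k$ large, lie in one class, and their Milnor numbers tend to infinity. It is natural to ask which invariant can replace it.

The main candidate is the zeta function, built from spaces of arcs with the Euler characteristic by S. Koike and A. Parusi\'nski \cite{KP03}, and with the virtual Poincar\'e polynomial by Fichou \cite{F05}. Zeta functions have been used to classify Brieskorn polynomials \cite{Ca18} and to recover the weights of convenient weighted homogeneous polynomials in three variables \cite{FF}. These results compare germs inside a family fixed in advance. It is harder to control \emph{all} the germs equivalent to a given one. In two variables, a complete blow-analytic classification is available \cite{KP10}. In more variables, Fichou \cite{F08} determined the whole class of each simple singularity, by comparing zeta functions along Arnold's lists. The finiteness theorems of \cite{Kuo,F05,PP} do not answer this question. They show that a finite-dimensional family meets finitely many classes, but allow a single class to contain germs of arbitrarily high order of determinacy.

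In this paper we treat all isolated singularities of corank at most three, without using normal forms. Theorem \ref{thmA} states that the isolated singularities in three variables with a given zeta function satisfy a \L ojasiewicz gradient inequality with a common exponent, and form finitely many blow-Nash classes. The zeta function is thus a complete invariant up to a finite ambiguity, and this ambiguity can be arbitrarily large. It follows that the degree of the zeta function has the finiteness property of the Milnor number (Corollary \ref{corA}). Theorem \ref{thmB} states that, in any number of variables, each class of isolated singularities of corank at most three is defined by a semi-algebraic condition on a finite jet. So it can be recognised by a finite test, as the simple classes can.

We do not settle the question in corank four or more. There we prove finiteness among the germs having a hyperplane section of bounded Milnor number, and the zeta function of Koike and Parusi\'nski is then sufficient (Theorem \ref{thmC}). Our proofs are by compactness and give no explicit bounds.

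We argue on a sequence of germs with the same zeta function and unbounded \L ojasiewicz exponents. We pass to a formal limit over an ultrapower of $\R$, as T. de Fernex and M. Musta\c t\u a did for log canonical thresholds \cite{dFM}. Singular curves of the limit are excluded by a local form of the functional equation of \cite{DM,DL98,Bi}. This equation can miss a singular surface. To exclude such surfaces, we show that a perturbation of high order which destroys one always changes the zeta function.

Section \ref{sec1} contains the definitions and reduces the problem to a bound on the \L ojasiewicz exponent. Limits are constructed in section \ref{sec2}. Singular curves and singular surfaces are the subject of sections \ref{sec3} and \ref{sec4}. The main theorems are stated and proved in sections \ref{sec5} and \ref{sec6}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
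\section{Blow-Nash equivalence and zeta functions}\label{sec1}

By a Nash germ we mean an analytic and semi-algebraic function germ $(\R^n,0)\to(\R,0)$. We write $\m$ for the ideal of the origin.

\begin{defi}
Two Nash germs $f$ and $g$ are \emph{blow-Nash equivalent} if $g=f\circ h$, where $h$ is a semi-algebraic homeomorphism of $(\R^n,0)$ that sends analytic arcs to analytic arcs, and $|\det dh|$ is bounded below by a positive constant where it is defined.
\end{defi}

This is the arc-analytic equivalence of J.-B. Campesato. He proved in \cite{Ca17} that it is an equivalence relation, and that it agrees with the relation defined in \cite{F08} by means of modifications.

The virtual Poincar\'e polynomial $\beta$ \cite{MP} is the additive and multiplicative invariant of constructible real algebraic sets, with values in $\mathbb Z[u]$, that equals $\sum_i\dim H_i(X,\mathbb Z/2)u^i$ for $X$ compact and nonsingular. If $X$ is not empty, then $\beta(X)$ has degree $\dim X$ and a positive leading coefficient. For a variety over $\R$, we apply $\beta$ to the set of real points.

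A set $C$ of formal arcs on a smooth variety of dimension $n$ is a \emph{cylinder} if it is the preimage of a constructible set $C_l$ of $l$-jets. Its measure is $\mu(C)=\beta(C_l)u^{-ln}$. The (naive) zeta function of $f$ is
$$Z_f(u,T)=\sum_{m\geq 1}\mu\big(\{\gamma\in (t\R[[t]])^n:\ \ord_t f\circ\gamma=m\}\big)\,T^m .$$
The coefficient of $T^m$ depends only on the $m$-jet of $f$, and the order of $Z_f$ in $T$ is the multiplicity of $f$. The series $Z_f(-1,T)$ is the zeta function of \cite{KP03}, which is a blow-analytic invariant.

We say that $f$ has an \emph{isolated singularity} if $\nabla f$ has no real zero in a punctured neighbourhood of $0$. Nothing is assumed about complex zeros. We shall use the following known results.

\begin{thm}\label{known}\leavevmode
\begin{enumerate}
\item Blow-Nash equivalence preserves the zeta function \cite{F05,Ca17}, the corank and the index \cite{F06}, and the property of having an isolated singularity \cite{Pa}.
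\item A semi-algebraic set of polynomials of bounded degree with isolated singularities has a finite semi-algebraic partition such that the blow-Nash type is constant on each piece (\cite[Theorem 4.3]{F05} and its proof; see also \cite{PP}).
\end{enumerate}
\end{thm}

By the \L ojasiewicz inequality, $f$ has an isolated singularity if and only if, for some integer $\theta\geq1$ and some $c>0$,
\begin{equation*}\tag{$L_\theta$}
|\nabla f(x)|\geq c|x|^\theta\quad\text{near } 0\in\R^n .
\end{equation*}
This condition depends only on the $(\theta+1)$-jet of $f$. It gives
\begin{equation}\label{arcs}
\ord_t\nabla f(\gamma)\leq\theta\ord_t\gamma
\end{equation}
for polynomial arcs through $0$, and by truncation for formal arcs.

\begin{defi}
A set of Nash germs is \emph{bounded} if all its members satisfy $(L_\theta)$ with the same $\theta$. The constant $c$ may depend on the germ.
\end{defi}

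The next lemma adapts a classical argument of Tougeron \cite{To}.

\begin{lemma}\label{determ}
If $f$ satisfies $(L_\theta)$ and $g$ is a Nash germ with $g-f\in\m^{3\theta+2}$, then $f$ and $g$ are blow-Nash equivalent.
\end{lemma}

\begin{proof}
Write $f(x+v)=f(x)+\nabla f(x)\cdot v+\sum q_{ij}(x,v)v_iv_j$ with $q_{ij}$ Nash. For $x\neq0$ put
$$\omega_{ij}=\frac{\partial_if\,\partial_jf}{|\nabla f|^2},\qquad \rho=\frac{g-f}{|\nabla f|^2}.$$
The equation $f(x+\lambda\nabla f)=g(x)$ reads $\lambda+\lambda^2\sum q_{ij}(x,\lambda\nabla f)\,\omega_{ij}=\rho$. Treat $x,\omega,\rho$ as independent variables. The implicit function theorem gives a solution $\lambda=\rho\,\Phi(x,\omega,\rho)$, with $\Phi$ Nash near the compact set $\{0\}\times[-1,1]^{n^2}\times\{0\}$.

Let $h(x)=x+\lambda(x)\nabla f(x)$ and $h(0)=0$. Along a nonconstant analytic arc, the functions $\omega_{ij}$ and $\rho$ are meromorphic and bounded, hence analytic. So $h$ sends analytic arcs to analytic arcs. Moreover $\rho=O(|x|^{\theta+2})$, $d\rho=O(|x|^2)$ and $d\omega_{ij}=O(|x|^{-\theta})$, so that $d\lambda=O(|x|^2)$. Thus $h$ is a semi-algebraic $C^1$ diffeomorphism tangent to the identity.
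\end{proof}

\begin{prop}\label{bounded}
A bounded set meets finitely many blow-Nash classes. If a class is bounded, there are an integer $r$ and a semi-algebraic set $\Sigma$ of $r$-jets such that the class consists of the Nash germs whose $r$-jet lies in $\Sigma$.
\end{prop}

\begin{proof}
Let $r=3\theta+1$. The polynomials of degree at most $r$ that vanish at $0$ and satisfy $(L_\theta)$ form a semi-algebraic set. A germ satisfies $(L_\theta)$ if and only if its $r$-jet is in this set, and it is then equivalent to its jet by Lemma \ref{determ}. Apply Theorem \ref{known}(2).
\end{proof}

The following computation will allow us to remove a quadratic part.

\begin{lemma}\label{hyp}
The zeta function of $f(x)+ab$, where $a,b$ are two new variables, determines that of $f$.
\end{lemma}

\begin{proof}
Let $\mu_m(f)$ be the measure of the set of arcs on which $f$ has order at least $m$. Knowing $Z_f$ amounts to knowing $\mu_m(f)$ for all $m\geq2$. If $\ord a\geq m-1$, then $\ord(f+ab)\geq m$ means $\ord f\geq m$. If $\ord a=j\leq m-2$, it means that $\ord f\geq j+1$ and that the first $m-j-1$ coefficients of $b$ take prescribed values. Hence
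$$\mu_m(f+ab)=u^{2-m}\mu_m(f)+(u-1)u^{1-m}\sum_{i=2}^{m-1}\mu_i(f).$$
This system is triangular and can be solved for the $\mu_m(f)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Limits of germs}\label{sec2}

Fix a nonprincipal ultrafilter on $\mathbb N$. A property holds for \emph{almost all} $k$ if it holds on a member of the ultrafilter. Let $R$ be the corresponding ultrapower of $\R$. It is a real closed field.

A variety $W$ over $R$ is represented by a sequence of real varieties $W_k$. By \L o\'s's theorem, $W$ is smooth, or has an $R$-point, if and only if almost all $W_k$ are smooth, or have a real point. The polynomial $\beta(W_k)$ is the same for almost all $k$. For $W$ smooth and projective, this holds because Betti numbers are bounded in an algebraic family. The general case follows by resolution of singularities and additivity. We denote this polynomial by $\beta(W)$. The argument applies to any sequence of members of an algebraic family of constructible sets, so $\beta$ takes finitely many values on such a family.

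Let $X$ be either $\Spec R[[x_1,\ldots,x_n]]$ or an \'etale neighbourhood of the origin in affine $n$-space. Let $F$ be a nonzero regular function on $X$ vanishing at $0$. Recall that every Nash germ is regular on some \'etale neighbourhood.

\begin{defi}\label{logres}
A \emph{log resolution} of $F$ is a projective birational morphism $\pi:Y\to X$, with $Y$ regular, which is an isomorphism over $\{F\neq0\}$, together with regular divisors $E_i$ with simple normal crossings such that $F$, $\m$ and the Jacobian ideal $\Fitt_0(\Omega_{Y/X})$ define on $Y$ the divisors
$$\sum N_iE_i,\qquad \sum a_iE_i,\qquad \sum(\nu_i-1)E_i\qquad (N_i\geq1).$$
We call $E_i$ \emph{vertical} if $a_i>0$ and \emph{horizontal} otherwise. The corresponding sets of indices are $V$ and $H$.
\end{defi}

The fibre $Y_0=\pi^{-1}(0)$ is the union of the vertical divisors, which are smooth projective varieties. As usual $E_I=\bigcap_{i\in I}E_i$ and $E_I^\circ=E_I\setminus\bigcup_{j\notin I}E_j$. Put
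$$\xi_{N,\nu}=\frac{(u-1)u^{-\nu}T^N}{1-u^{-\nu}T^N},\qquad \xi_I=\prod_{i\in I}\xi_{N_i,\nu_i},\qquad Z_Y=\sum_I\beta(E_I^\circ\cap Y_0)\,\xi_I .$$
For a Nash germ $F$, the Denef--Loeser formula \cite{DL98,DL99,F05} says that $Z_F=Z_Y$.

Over $R[[x]]$, we call a log resolution \emph{standard} if the $E_i$ are irreducible, the final strict transform of the reduced hypersurface $\{F=0\}$ is regular, and $\pi$ is a sequence of blowings-up of the following kind. The first centre is $0$. Each centre is regular and irreducible, lies in the strict transform of the reduced hypersurface, has normal crossings with the exceptional divisor, and maps to $0$ or into the singular locus of the reduced hypersurface. Standard resolutions exist by embedded resolution for excellent schemes of characteristic zero \cite{Hi,Te}.

A sequence $(g_k)$ of Nash germs has a \emph{limit} $F\in R[[x]]$. Each coefficient of $F$ is the class of the sequence of the corresponding Taylor coefficients of the $g_k$. If the multiplicities of the $g_k$ are bounded, then $F\neq0$.

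\begin{prop}\label{approx}
Let $F\neq0$ be the limit of $(g_k)$, let $Y$ be a log resolution of $F$, and let $L\geq2$. For almost all $k$, there is a Nash germ $F_k$ with $g_k-F_k\in\m^L$, which has a log resolution with the same numbers $N_i,a_i,\nu_i$ as $Y$, and whose strata over the origin represent the varieties $E_I^\circ\cap Y_0$. In particular, for almost all $k$,
$$Z_{F_k}=Z_Y\qquad\text{and}\qquad Z_{g_k}\equiv Z_Y \mod T^L .$$
\end{prop}

\begin{proof}
Embed $Y$ in $\mathbb P^s$ over $R[[x]]$. Being regular of codimension $s$, it is locally defined by $s$ equations. The ideals of the $E_i$ are locally principal, the three ideals of Definition \ref{logres} are monomials in them, and $\pi$ is an isomorphism over $\{F\neq0\}$. These data and properties descend to a finitely generated $R[x]$-subalgebra $B$ of $R[[x]]$ \cite[\S 8]{EGA}, and they are stable under base change.

Let $A$ be the henselisation of $R[x]$ at the origin. By Artin's theorem \cite{Ar}, there is a morphism of $R[x]$-algebras $B\to A$ that agrees modulo $\m^L$ with the inclusion $B\subset R[[x]]$. Base change gives $F'\in A$, a closed subscheme $Y'\subset\mathbb P^s_A$ and subschemes $E_i'$. They agree with $F$, $Y$ and $E_i$ modulo $\m^L$.

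At a closed point, $Y'$ has the same cotangent space as $Y$ because $L\geq2$. This space has dimension $n$. On the other hand $Y'$ has dimension at least $n$ there, because it is locally defined by $s$ equations. So $Y'$ is regular. The equations of the $E_i'$ through the point are independent in the cotangent space, so the $E_i'$ are regular divisors with simple normal crossings. In particular $\{F'\neq0\}$ is dense in $Y'$, and $Y'\to\Spec A$ is birational.

These data come from a log resolution of $F'$ on an \'etale neighbourhood of $0$ over $R$. The latter is given by finitely many polynomials, so it is represented by log resolutions of Nash germs $F_k$, for almost all $k$. They have the required properties.
\end{proof}

\begin{rmk}\label{constant}
Applied to a constant sequence, the proposition gives $Z_f=Z_Y$ for every log resolution $Y$ over $R[[x]]$ of a nonzero Nash germ $f$. If $f$ has an isolated singularity, then \eqref{arcs} also holds for arcs with coefficients in $R$, by transfer and truncation. So no nonzero such arc lies in the singular locus of $f$.
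\end{rmk}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Functional equation}\label{sec3}

In this section $Y$ is a standard resolution of a nonzero series $F\in R[[x_1,\ldots,x_n]]$ vanishing at $0$. Define the \emph{defect}
$$\Delta_Y=Z_Y(u,T)-u^nZ_Y(u^{-1},T^{-1}),$$
and define $\Delta_f$ from $Z_f$ in the same way. We put
$$\eta_{N,\nu}=\xi_{N,\nu}-1=\frac{u^{1-\nu}T^N-1}{1-u^{-\nu}T^N},\qquad \eta_i=\eta_{N_i,\nu_i},\qquad \eta_J=\prod_{i\in J}\eta_i .$$
The next formula comes from the duality argument of \cite{DM,Bi}. Its coefficients are analogues of the polynomials attached to links in \cite{FS}.

\begin{prop}\label{FE}
We have $\Delta_Y=\sum_{J\subset H}\lambda_J\,\eta_J=\sum_{J\subset H}\lambda_J^\circ\,\xi_J$, where
$$\lambda_J=\sum_{\emptyset\neq K\subset V}(-1)^{|K|-1}(1-u^{|K|})\beta(E_{J\cup K}),\qquad
\lambda^\circ_J=\sum_{\emptyset\neq K\subset V}(1-u)^{|K|}\beta(E^\circ_{J\cup K}).$$
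\end{prop}

\begin{proof}
Expanding $\xi_I=\prod_{i\in I}(1+\eta_i)$ gives $Z_Y=\sum_J\beta(E_J\cap Y_0)\eta_J$. Inverting $u$ and $T$ divides each $\eta_i$ by $u$. By Poincar\'e duality, it divides $\beta(W)$ by $u^{\dim W}$ when $W$ is smooth, projective and of pure dimension.

If $J$ meets $V$, then $E_J\cap Y_0=E_J$ is such a variety, of dimension $n-|J|$, so its term does not contribute to $\Delta_Y$. If $J\subset H$, then $\beta(E_J\cap Y_0)=\sum_{\emptyset\neq K\subset V}(-1)^{|K|-1}\beta(E_{J\cup K})$, and the first formula follows.

For $K'\neq\emptyset$ we have $\sum_{\emptyset\neq K\subset K'}(-1)^{|K|-1}(1-u^{|K|})=(1-u)^{|K'|}$. Hence $\lambda_J=\sum_{J\subset J'\subset H}\lambda^\circ_{J'}$, which gives the second formula.
\end{proof}

There are two kinds of horizontal divisors. The \emph{strict} ones are the components of the strict transform. They are pairwise disjoint and have $\nu_i=1$. The \emph{exceptional} ones have $\nu_i\geq2$. They lie over the singular locus, so they also have $N_i\geq 2$.

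\subsection{Three variables}

Let $n=3$. A horizontal divisor $E_i$ is a regular surface, and $E_i\cap Y_0$ is a curve with simple normal crossings on it. Put
$$\chi_i=\frac1{1+u}\sum_{v\in V}\beta(E_i\cap E_v)-\sum_{\{v,w\}\subset V}\beta(E_i\cap E_v\cap E_w),$$
where the second sum is over pairs of distinct indices. This integer is the number of circles in the real parts of the components of the curve, minus the number of its real double points. For distinct $i,j\in H$, let $e_{ij}\geq0$ be the number of $R$-points of the finite set $E_i\cap E_j\cap Y_0$. Three horizontal divisors do not meet, since they would meet on $Y_0$. Proposition \ref{FE} becomes
\begin{equation}\label{FE3}
\Delta_Y=\lambda_\emptyset+(1-u)\Big((1+u)\sum_{i\in H}\chi_i\,\eta_i+\sum_{\{i,j\}\subset H}e_{ij}\,\eta_i\eta_j\Big).
\end{equation}

The punctured spectrum $X\setminus\{0\}$ is a regular scheme of dimension two. Over it, $\pi$ is a sequence of blowings-up of closed points of the strict transform. Two horizontal divisors that meet also meet outside $Y_0$, by the normal crossings condition.

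\begin{lemma}\label{chi}
Let $E_i$ be horizontal and exceptional. Either $E_i\cap Y_0$ has no $R$-point and $\chi_i=0$, or $\chi_i=1$.
\end{lemma}

\begin{proof}
The curve $E_i\setminus Y_0$ is a projective line over a finite extension of the residue field of a closed point of $X\setminus\{0\}$. This extension is a field $R'((\tau))$, with $R'=R$ or $R'=R(\sqrt{-1})$. Since $E_i$ is normal, it is a regular projective model of this line over $R'[[\tau]]$. If $R'\neq R$, it has no $R$-point.

If $R'=R$, then $E_i$ and $\mathbb P^1_{R[[\tau]]}$ become isomorphic after blowing up closed points \cite[\S 9.2]{Liu}. Blowing up an $R$-point adds one circle and one real double point. Blowing up another closed point adds neither. So $\chi_i$ has the value $1$ that it takes on $\mathbb P^1_{R[[\tau]]}$.
\end{proof}

The following inequality is familiar for complex plane curves \cite{Lo}. We include a proof valid in our setting.

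\begin{lemma}\label{alpha}
If two horizontal divisors $E_i$ and $E_j$ meet, then $(\nu_j-1)N_i<\nu_iN_j$.
\end{lemma}

\begin{proof}
We work over $X\setminus\{0\}$. Consider a centre at which the strict transform of $F$, with its factors counted with their exponents, has multiplicity $m\geq1$. Let $E_l$, $l\in\Lambda$, be the exceptional curves through this centre. The new curve has
$$N=m+\sum_{l\in\Lambda}N_l,\qquad \nu-1=1+\sum_{l\in\Lambda}(\nu_l-1).$$
Multiplicities do not increase under blowing-up, so by induction $N_l\geq m(\nu_l-1)$ for $l\in\Lambda$, and $N\geq m(\nu-1)$.

Suppose that the centre lies on the strict transform of a factor of exponent $p$. Then $m\geq p$. Moreover $m>p$ when $\Lambda=\emptyset$, because the centre is then a singular point of the reduced hypersurface. By induction $N>p(\nu-1)$. This proves the lemma when $E_i$ is strict. It is obvious when $E_j$ is strict.

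For two exceptional curves we use induction on the blowings-up. If $\Lambda=\{l\}$, then $\nu=\nu_l+1$ and
$$(\nu-1)N_l=\nu_lN_l<\nu_lN,\qquad (\nu_l-1)N\leq(\nu_l-1)N_l+N_l<\nu N_l .$$
If $\Lambda=\{l,l'\}$, then $\nu=\nu_l+\nu_{l'}$. The two inequalities for the pair $l,l'$ give
\begin{align*}
(\nu-1)N_l&=\nu_lN_l+(\nu_{l'}-1)N_l<\nu_l(N_l+N_{l'})<\nu_lN,\\
(\nu_l-1)N&<(\nu_l-1)N_l+\nu_{l'}N_l+N_l=\nu N_l .\qedhere
\end{align*}
\end{proof}

We now look at the first pole of the defect. Similar sign arguments are used for a single plane curve in \cite{Ve,Ja}.

\begin{prop}\label{nocurves}
Let $n=3$. Assume that $\Delta_Y=\Delta_f$ for a Nash germ $f$ with an isolated singularity. Then no $R$-point of $Y_0$ lies on an exceptional horizontal divisor.
\end{prop}

\begin{proof}
Take first a standard resolution of $f$. A horizontal divisor with $N\geq2$ maps into the singular locus of $f$. It has no $R$-point over $0$, since an arc through such a point, inside the divisor and not inside the fibre, would contradict Remark \ref{constant}. So \eqref{FE3} shows that $\Delta_f$ is the sum of a polynomial in $u$ and an integer multiple of $(1-u^2)\eta_{1,1}$. The hypothesis therefore gives
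\begin{equation}\label{rel}
(1+u)\sum_{N,\nu}c_{N,\nu}\,\eta_{N,\nu}+\sum_{\{i,j\}\subset H}e_{ij}\,\eta_i\eta_j\in\mathbb Q(u).
\end{equation}
Here the $c_{N,\nu}$ are integers. For $\nu\geq2$, the integer $c_{N,\nu}$ is the sum of the $\chi_i$ over the exceptional horizontal divisors of $Y$ with data $(N,\nu)$.

We claim that all the $e_{ij}$ vanish. Otherwise let $\omega$ be the least value of $\nu_i/N_i$ over the indices $i$ with $e_{ij}>0$ for some $j$. Fix a real number $u>1$, put $T=\sigma u^\omega$ and let $\sigma$ tend to $1$. If $\nu/N=\omega$, then $\eta_{N,\nu}\sim(u-1)/(N(1-\sigma))$. The other $\eta_{N,\nu}$ are regular at $\sigma=1$.

Pairs with $e_{ij}>0$ and $\nu_i/N_i=\nu_j/N_j=\omega$ would give double poles in \eqref{rel}, all with positive coefficients. So there is no such pair. The vanishing of the simple pole then reads
$$(1+u)\sum_{\nu/N=\omega}\frac{c_{N,\nu}}N+\sum_{\nu_i/N_i=\omega}\ \sum_{j:\,e_{ij}>0}\frac{e_{ij}}{N_i}\cdot\frac{u^{1-\alpha_j}-1}{1-u^{-\alpha_j}}=0,$$
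where $\alpha_j=\nu_j-\omega N_j$. We have $\alpha_j>0$ by the choice of $\omega$, and $\alpha_j<1$ by Lemma \ref{alpha}. So the double sum is positive for all $u>1$, and it is $o(u)$ as $u\to\infty$. It cannot be a constant multiple of $1+u$. This proves the claim.

Finally, the series $\eta_{N,\nu}+1=(u-1)u^{-\nu}T^N+\cdots$ are linearly independent over $\mathbb Q$ and have no constant term. So \eqref{rel} forces every $c_{N,\nu}$ to vanish, and Lemma \ref{chi} gives the result.
\end{proof}

\begin{ex}\label{cusp}
The defect can miss a singular surface. Let $F=(xyz+x^4+y^4+z^4)^2$. There is one horizontal divisor. After blowing up the origin it is regular, and it meets the fibre in a triangle of real lines. Thus $\chi=3-3=0$, and $\Delta_Y$ does not depend on $T$, just as for $x^2+y^2+z^2$.
\end{ex}

\subsection{Singular loci of dimension one}

Now let $n\geq3$ be arbitrary. Assume that the scheme $\{\nabla F=0\}$ has dimension at most one, so that $F$ is reduced. Call a one-dimensional component of the singular locus \emph{real} if its normalisation is $\Spec R[[\tau]]$, and let $b$ be the number of real components.

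\begin{prop}\label{count}
Write $\Delta_Y=\Delta_0+\Delta_1T+\cdots$. Then
$$\Delta_0+\frac u{u-1}\,\Delta_1=1-u^n-(1-u)\,b .$$
If $b=0$, no $R$-point of $Y_0$ lies on an exceptional horizontal divisor.
\end{prop}

\begin{proof}
At each stage of the resolution, give a weight to each point over $0$. The weight is $0$ if the point lies on an exceptional horizontal divisor. Otherwise it is $(1-u)^l$, where $l$ is the number of vertical divisors through the point. Let $\Omega$ be the integral of the weight with respect to $\beta$. Strict divisors have data $(1,1)$ and exceptional horizontal ones have $N\geq2$. So by the second formula of Proposition \ref{FE}, the left-hand side is the final value of $\Omega$.

After the first blowing-up, $\Omega=(1-u)\beta(\mathbb P^{n-1})=1-u^n$. Consider a later centre $C$, of codimension $c$.

Suppose that $C$ lies over $0$, and that it is contained in exactly $a\geq1$ vertical divisors and $a'$ exceptional horizontal divisors. A point of $C$ is replaced by $\mathbb P^{c-1}$, on which these divisors cut coordinate hyperplanes. The other divisors through the point contribute the same factor before and after, so we ignore them. Weight the points of $\mathbb A^c$ in the same way, using the $a+a'$ coordinate hyperplanes. The integral over $\mathbb A^c$ is zero, because it has the factor $((u-1)+(1-u))^a$. If $w$ is the weight of the origin, the integral over $\mathbb P^{c-1}$ is therefore $w/(1-u)$. The new vertical divisor multiplies it by $1-u$, and we recover $w$, which is the weight of the original point. So $\Omega$ does not change.

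If $C$ does not lie over $0$ and is contained in an exceptional horizontal divisor, only points of weight $0$ are affected.

In the remaining case, $C$ is the strict transform of a one-dimensional component of the singular locus. Each such component occurs exactly once in this way. The curve $C$ is regular, and its closed point lies on exactly one exceptional divisor, which is vertical. This point, of weight $1-u$, is replaced by points of weight $0$. It is an $R$-point exactly when the component is real. This proves the formula.

If $b=0$, each exceptional horizontal divisor dominates a curve with normalisation $\Spec R(\sqrt{-1})[[\tau]]$. Being normal, it is a scheme over $R(\sqrt{-1})$ and has no $R$-point.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Spaces of arcs along a multiple component}\label{sec4}

We return to the field $\R$. Let $F$ be a Nash germ in $n$ variables with a log resolution $\pi:Y\to X$ such that
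\begin{itemize}
\item[$(*)$] each real point of $Y_0$ lies on at most one horizontal divisor, and this divisor has $\nu=1$.
\end{itemize}
Let $\theta=\max_{i\in V}N_i$, and let $g$ be a Nash germ with $g-F\in\m^{\theta+1}$.

At a real point $q\in Y_0$, choose coordinates centred at $q$ in which the $E_i$ through $q$ are coordinate hyperplanes. If $q$ lies on a horizontal divisor, call $y$ its equation and $p$ its multiplicity in $F\circ\pi$. Call $z$ the other coordinates, and write $z^N=\prod z_i^{N_i}$ for the product over the vertical divisors through $q$. The function $(g-F)\circ\pi$ is divisible by $\prod z_i^{N_i+1}$. Hence
\begin{equation}\label{local}
F\circ\pi=\varepsilon\, z^Ny^p,\qquad g\circ\pi=\varepsilon\, z^NG(z,y),\qquad G(0,y)=y^p,
\end{equation}
with $\varepsilon$ a unit. If $q$ lies on no horizontal divisor, both $F\circ\pi$ and $g\circ\pi$ are the product of $z^N$ by a unit.

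\begin{lemma}\label{loj}
If $p=1$ at every real point of $Y_0$ on a horizontal divisor, then $g$ satisfies $(L_\theta)$.
\end{lemma}

\begin{proof}
Near each real point of $Y_0$ we have $|d(g\circ\pi)|\geq c|z^N|$ for some $c>0$. To see this, apply $\partial/\partial y$ if there is a horizontal divisor, and $z_i\,\partial/\partial z_i$ with $i$ vertical if there is none. Moreover $|\pi|$ is comparable to $\prod|z_i|^{a_i}$ and $N_i\leq\theta a_i$, so $|z^N|\geq c'|\pi|^\theta$. On real points, $\pi$ is proper with dense image, hence surjective near $0$. We conclude by compactness of $Y_0(\R)$.
\end{proof}

The next result deals with germs such as that of Example \ref{cusp}. Perturbing $y^p$ may create many new real roots, and so may enlarge some spaces of arcs while it reduces others. We isolate one monomial of the zeta function at which these effects cannot cancel.

\begin{prop}\label{nosurf}
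If $g$ has an isolated singularity and $Z_g=Z_F$, then $p=1$ at every real point of $Y_0$ on a horizontal divisor. In particular $g$ satisfies $(L_\theta)$.
\end{prop}

\begin{proof}
\emph{Step 1: reduction to one variable.} Partition $Y_0$ into finitely many locally closed subvarieties $S$. We choose each $S$ inside a stratum $E_I^\circ$, and inside an open set with \'etale coordinates that include equations of the $E_i$, $i\in I$. We discard those $S$ without real points. Centring the coordinates at the origin $q$ of an arc identifies the arcs with origin in $S$ with $S\times(t\R[[t]])^n$.

Let $r=(r_i)$ be the orders of the vertical coordinates along an arc, and put
$$N(r)=\sum N_ir_i,\qquad \kappa(r)=\sum(\nu_i-1)r_i .$$
By $(*)$, the order of $\jac\pi$ is $\kappa(r)$. By the change of variables formula \cite{DL99,F05}, the coefficient of $T^M$ in $Z_g$ is
\begin{equation}\label{cv}
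\sum_{S,r}u^{-\kappa(r)}\,\mu\big(\{\text{arcs of type }(S,r)\text{ with }\ord g\circ\pi=M\}\big),
\end{equation}
and similarly for $F$. The sum is finite, since only $N(r)\leq M$ contributes. If $S$ lies on no horizontal divisor, it contributes equally to $Z_F$ and $Z_g$.

For the other $S$ we use \eqref{local}. The Taylor coefficients of $G$ are regular functions of $q\in S$. The equation $\partial^{p-1}G/\partial y^{p-1}=0$ has a unique formal solution $y=\varphi(q,z)$ vanishing at $z=0$, and its coefficients are also regular in $q$. The translation $y\mapsto y+\varphi(q,z)$ induces an automorphism of each jet space and preserves $r$. So in \eqref{cv} we may assume that
$$G=\sum_{i\geq0}c_i(q,z)y^i,\qquad c_{p-1}=0,\qquad G|_{z=0}=y^p .$$
For $F$ we keep the expression $y^p$. If $p=1$, then $G$ is the product of $y$ by a unit, and again the contributions agree. From now on we consider only the $S$ with $p\geq2$, and we assume for a contradiction that there is one.

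\emph{Step 2: the depth.} Write an arc as $(b,y)$, where $b=(q,z(t))$ and $y=y_1t+y_2t^2+\cdots$. We put $y_0=0$. Define
$$d(b)=\sup\{j\geq0:\ \ord_tc_i(b)\geq(p-i)j\ \text{ for all } i<p\}.$$
For $d<\infty$, let $B=B(S,r,d)$ be the set of $b$ of type $(S,r)$ with $d(b)=d$. It is a cylinder in $S\times(t\R[[t]])^{n-1}$.

Some $B$ is not empty. Otherwise, for a real $q\in S$, the series $c_0,\ldots,c_{p-1}$ would vanish identically and $y^2$ would divide $g\circ\pi$. Along the arc $z=(t,\ldots,t)$, $y=0$, the differential of $g\circ\pi$ would vanish while $\jac\pi$ does not. The image of this arc would contradict \eqref{arcs}.

Fix a nonempty $B$. For $b\in B$ we have
$$G(b,t^dW)=t^{pd}\big(P_b(W)+O(t)\big),$$
where $P_b$ is a monic polynomial of degree $p$ with no term in $W^{p-1}$. Consider the cylinders
\begin{align*}
C_F&=\{(b,y):\ b\in B,\ \ord y>d\},\\
C_g&=\{(b,y):\ b\in B,\ \ord y\geq d,\ P_b(y_d)=0\},
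\end{align*}
and the function $\rho=N(r)+p\min(\ord y,d)$. Over $B$, we have $\ord F\circ\pi=\rho$ outside $C_F$ and $\ord g\circ\pi=\rho$ outside $C_g$. On $C_F\cup C_g$ we have $\rho=N(r)+pd$. Therefore the contribution of $B$ to the coefficient of $T^M$ in $Z_F-Z_g$ is $u^{-\kappa(r)}$ times
\begin{equation}\label{four}
\begin{split}
&\mu(C_F\cap\{\ord F\circ\pi=M\})-\mu(C_F\cap\{\rho=M\})\\
&\qquad-\mu(C_g\cap\{\ord g\circ\pi=M\})+\mu(C_g\cap\{\rho=M\}).
\end{split}
\end{equation}
The arcs with $d(b)>M$, including those with $d(b)=\infty$, contribute nothing. Indeed the orders of $F\circ\pi$ and $g\circ\pi$ on such an arc are equal, or both greater than $M$.

\emph{Step 3: dimensions.} Put $e(B)=\deg\mu(B)-\kappa(r)-d$. On $C_F$ and on $C_g$, there are finitely many possibilities for $(y_1,\ldots,y_d)$ once $b$ is fixed. So, after multiplication by $u^{-\kappa(r)}$, the four terms of \eqref{four} have degree at most $e(B)$.

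We claim that the third term then has degree less than $e(B)$ if $M\geq N(r)+p(d+1)$. Fix $b\in B$ and a real root $y_d$ of $P_b$. Consider
$$G(b,\,y_dt^d+t^{d+1}W)\in\R[W][[t]].$$
Suppose that it is divisible by $t^{p(d+1)}$. Comparing the coefficients of $W^i$ for $i<p$ shows that $y_d$ is a root of multiplicity $p$ of $P_b$. As $P_b$ has no term in $W^{p-1}$, this forces $y_d=0$. The same coefficients then give $\ord c_i(b)\geq(p-i)(d+1)$ for all $i<p$, against the definition of $d$.

So this series has order less than $p(d+1)$ in $t$. Its leading coefficient is a nonzero polynomial in $W$, and $y_{d+1}$ must be one of its roots whenever $\ord G(b,y)\geq p(d+1)$. This leaves finitely many possibilities for $(y_1,\ldots,y_{d+1})$, which proves the claim.

\emph{Step 4: a positive coefficient.} We have $e(B)\leq n-1-\sum(r_i-1)-d$. So $e(B)$ attains a maximum $e$, and it does so on finitely many nonempty sets $B$. Let $M$ be the largest value of $N(r)+p(d+1)$ on these sets. We compute the coefficient of $u^eT^M$ in $Z_F-Z_g$.

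Only the sets with $e(B)=e$ contribute. For them, the second and fourth terms of \eqref{four} vanish, because $N(r)+pd<M$. The third term does not contribute, by Step 3. The first term contributes a nonnegative integer. When $N(r)+p(d+1)=M$, it equals $\mu(B)(u-1)u^{-d-1}$ and contributes the leading coefficient of $\mu(B)$, which is positive. Hence $Z_F\neq Z_g$, a contradiction.

The last assertion follows from Lemma \ref{loj}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Blow-Nash types in corank at most three}\label{sec5}

We can now prove the main result.

\begin{thm}\label{thmA}
Let $f:(\R^3,0)\to(\R,0)$ be a Nash germ with an isolated singularity. The set of Nash germs $g:(\R^3,0)\to(\R,0)$ with an isolated singularity and with $Z_g=Z_f$ is bounded. It is the union of finitely many blow-Nash classes.
\end{thm}

Let $\delta(f)$ be the degree of $Z_f$ as a rational function of $T$ over $\mathbb Q(u)$, that is, the larger of the degrees of its reduced numerator and denominator. It is a blow-Nash invariant, and it plays the role of the Milnor number in the following sense.

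\begin{cor}\label{corA}
For each integer $D$, there are finitely many blow-Nash types of isolated singularities in three variables with $\delta\leq D$. In particular there are finitely many topological types.
\end{cor}

\begin{proof}[Proof of Theorem \ref{thmA}]
Suppose that the set is not bounded. Choose in it germs $g_k$ such that $g_k$ does not satisfy $(L_k)$. They all have the multiplicity of $f$, so their limit $F$ is not zero. Let $Y$ be a standard resolution of $F$. By Proposition \ref{approx}, we have $Z_Y\equiv Z_f$ modulo $T^L$ for every $L$. Hence $Z_Y=Z_f$.

By Proposition \ref{nocurves}, the only horizontal divisors through $R$-points of $Y_0$ are strict. These are disjoint and have $\nu=1$.

Let $\theta=\max_{i\in V}N_i$, and apply Proposition \ref{approx} with $L=\theta+1$. For almost all $k$ we obtain a Nash germ $F_k$ with $g_k-F_k\in\m^{\theta+1}$. Its log resolution has the numerical data of $Y$ and satisfies $(*)$. Moreover $Z_{F_k}=Z_Y=Z_{g_k}$. By Proposition \ref{nosurf}, almost all $g_k$ satisfy $(L_\theta)$. For $k\geq\theta$ this contradicts the choice of $g_k$.

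So the set is bounded. It is a union of classes by Theorem \ref{known}(1), and of finitely many by Proposition \ref{bounded}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corA}]
A rational function of degree at most $D$ is determined by its expansion modulo $T^{2D+1}$. For a zeta function, the coefficients of this expansion are given by values of $\beta$ on algebraic families parametrised by the $2D$-jets. They take finitely many values by section \ref{sec2}. So there are finitely many zeta functions of degree at most $D$, and Theorem \ref{thmA} applies to each of them.
\end{proof}

\begin{ex}
The number of classes in Theorem \ref{thmA} can be arbitrarily large. Let $f$ be the product of the homogenised equations of $k$ disjoint circles in the plane. It has an isolated singularity, and blowing up the origin resolves it at all real points. Thus
$$Z_f=\big(1+u+u^2+k(1+u)\eta_{1,1}\big)\,\xi_{2k,3},$$
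whatever the position of the circles. Take $j$ nested circles, and $k-j$ circles outside them and outside one another. The regions cut out on the unit sphere by $\{f=0\}$ have an adjacency tree of diameter $2j$. So $j=1,\ldots,k$ give $k$ different topological types with the same zeta function.
\end{ex}

Fichou proved in \cite{F08} that the blow-Nash class of a simple germ is its analytic class, and is therefore defined on a finite jet. The second property extends to every isolated singularity of corank at most three.

\begin{thm}\label{thmB}
Let $f:(\R^n,0)\to(\R,0)$ be a Nash germ with an isolated singularity of corank at most three. Then its blow-Nash class is bounded. There are an integer $r$ and a semi-algebraic set $\Sigma$ of $r$-jets such that a Nash germ is blow-Nash equivalent to $f$ if and only if its $r$-jet lies in $\Sigma$.
\end{thm}

\begin{proof}
By Proposition \ref{bounded}, it is enough to prove the first assertion. Adding squares of new variables preserves equivalences and does not affect $(L_\theta)$, so we may assume $n\geq3$. By the splitting lemma, $f=\widetilde f(x_1,x_2,x_3)+Q(v)$ in suitable Nash coordinates, where $Q$ is a nondegenerate quadratic form in $n-3$ variables.

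Let $g$ be equivalent to $f$. By Theorem \ref{known}(1), it has an isolated singularity, with the corank and index of $f$. So it can be written $\widetilde g(x_1,x_2,x_3)+Q(v)$ with the same $Q$. Taking the product of the equivalence with the identity in $n-3$ new variables $w$, we see that
$$\widetilde f+Q(v)-Q(w)\qquad\text{and}\qquad \widetilde g+Q(v)-Q(w)$$
are equivalent. After a linear change of variables, $Q(v)-Q(w)=\sum a_ib_i$. Applying Lemma \ref{hyp} $n-3$ times gives $Z_{\widetilde g}=Z_{\widetilde f}$. By Theorem \ref{thmA}, the germ $\widetilde g$ satisfies $(L_\theta)$ for some $\theta$ depending only on $\widetilde f$. So does $g$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Higher coranks}\label{sec6}

For $n\geq3$ and $M\geq1$, let $\mathcal S_{n,M}$ be the set of Nash germs in $n$ variables that have an isolated singularity, and whose restriction to some linear hyperplane has Milnor number at most $M$. Their own Milnor number may be infinite. For example, take $M=(m-1)^{n-1}$. Then $\mathcal S_{n,M}$ contains every isolated singularity of multiplicity $m$ whose complex projective tangent cone has finitely many singular points.

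\begin{thm}\label{thmC}
Let $f\in\mathcal S_{n,M}$. The set of germs $g\in\mathcal S_{n,M}$ with $Z_g(-1,T)=Z_f(-1,T)$ is bounded. In particular, the members of $\mathcal S_{n,M}$ that are blow-analytically equivalent to $f$ have finitely many blow-Nash types.
\end{thm}

\begin{proof}
Suppose that $g_k$ belongs to this set and does not satisfy $(L_k)$. After linear changes of coordinates, the hyperplane is $\{x_n=0\}$ for all $k$. Then $\m^M\subset(x_n,\partial_1g_k,\ldots,\partial_{n-1}g_k)$. The same inclusion holds for the limit $F$ modulo $\m^{M+1}$, hence exactly, by Nakayama's lemma. So $F\neq0$, and $\{\nabla F=0\}$ has dimension at most one.

Let $Y$ be a standard resolution of $F$. Proposition \ref{approx} gives $Z_Y(-1,T)=Z_f(-1,T)$, so $\Delta_Y$ and $\Delta_f$ agree at $u=-1$. Proposition \ref{count}, at $u=-1$, shows that the singular loci of $F$ and $f$ have the same number of real components. This number is $0$ for $f$, by Remark \ref{constant}.

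Hence the horizontal divisors through $R$-points of $Y_0$ are strict. They have $N=1$ because $F$ is reduced. Let $\theta=\max_{i\in V}N_i$. Proposition \ref{approx} with $L=\theta+1$ and Lemma \ref{loj} show that almost all $g_k$ satisfy $(L_\theta)$, a contradiction.

The last assertion follows from the blow-analytic invariance of $Z_f(-1,T)$ \cite{KP03} and from Proposition \ref{bounded}.
\end{proof}

\begin{rmk}
The bound $M$ cannot be dropped, and the virtual Poincar\'e polynomial cannot be replaced by the Euler characteristic in Theorem \ref{thmA}. Indeed the germs $x^2+y^{2k}+z^{2k}$ have the same series $Z(-1,T)$ for all $k$ \cite{KP03}, and they do not form a bounded set.
\end{rmk}

\begin{rmk}
We do not know whether Theorem \ref{thmA} holds in four or more variables. A limit may then be singular along a surface as in Example \ref{cusp}, which the defect does not see. This surface has codimension at least two, so Proposition \ref{nosurf} does not apply to it.
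\end{rmk}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
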